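\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\uint}{[0,1]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Luzin's (N) and sums of two functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that some continuous function on $\uint$ is not the sum of two continuous functions with Luzin's property (N). Three summands always suffice by a theorem of Bary from 1930, so three is optimal. Our counterexample can have any modulus of continuity weaker than the Lipschitz one. Almost every Brownian path is also a counterexample, and so is a prevalent continuous function, whereas the typical function in the sense of Baire category is a sum of two. Bary had proved that two summands do not suffice for superpositions of absolutely continuous functions. We show that her class of sums is strictly smaller than ours.
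\end{abstract}

\section{Introduction}

A function has Luzin's property (N) if it maps Lebesgue null sets to null sets. We call a continuous real function on an interval with this property an \emph{N-function}. Absolutely continuous functions are N-functions, and compositions of N-functions are N-functions. Addition behaves quite differently. Mazurkiewicz \cite{mazurkiewicz} found an N-function which loses the property when a linear function is added. Answering a query of Cater \cite{cater}, Pokorn\'y \cite{pokorny} showed that every non-constant continuous function can be added to some N-function so that the sum fails (N).

The strongest result in this direction is that sums of N-functions exhaust $C\uint$. By a \emph{superposition} we mean a composition of two absolutely continuous functions.

\begin{fact}[Bary \cite{bary}; see {\cite[Chapter IX, \S 8]{saks}}]
\label{fact:bary}
Every continuous function on $\uint$ is a sum of three superpositions. Some continuous function is not a sum of two superpositions.
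\end{fact}

Superpositions form a proper subclass of the N-functions. So Fact \ref{fact:bary} shows that three N-functions always suffice, but leaves the following question open:
\begin{center}
\emph{Is every continuous function the sum of two N-functions?}
\end{center}
We know of no earlier answer, and we have not traced who first stated the question in print. Foran's survey \cite{foran} covers the classes involved. Our main result (Theorem \ref{theo:main}) is that the answer is no. An explicit counterexample is
\begin{equation}
\label{eq:explicit}
F_*(t)=\sum_{k\geq 1}2^{-k^2}\operatorname{dist}\bigl(4^{k^2}t,\mathbb{Z}\bigr).
\end{equation}
Being a sum of two N-functions is a strictly weaker property than being a sum of two superpositions (Theorem \ref{theo:separating}). Thus the main theorem strengthens the second half of Fact \ref{fact:bary}.

The proof uses Banach's theorem that almost all fibers of an N-function are countable, and it uses it twice. Applied to one summand, it makes that summand Lipschitz on a set of positive measure. Applied to the other, it contradicts an estimate for local times that holds under all Lipschitz perturbations at once.

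The link between local times and uncountable level sets is classical; see Geman and Horowitz \cite{geman}. Nasyrov \cite{nasyrov} used local times to split off an N-function from an arbitrary continuous function, with a remainder that need not have (N). Estimates that are uniform over a class of perturbations were obtained by Bass and Burdzy \cite{bass} and by Catellier and Gubinelli \cite{catelliergubinelli}. Series of zigzags such as \eqref{eq:explicit} go back to Takagi and van der Waerden. We quote Bary's results in the form given by Saks, and we have not compared our examples with the function constructed in her memoir.

\paragraph*{Overview of the paper}
Section \ref{sec:fibers} isolates the obstruction to being a sum of two N-functions. Section \ref{sec:main} contains the main theorem, which also excludes products and all other $C^2$ combinations of two N-functions. In Section \ref{sec:separating} we separate sums of two N-functions from sums of two superpositions.

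We then ask how common the counterexamples are. Section \ref{sec:random} shows that they include almost every Brownian path and form a prevalent set. Section \ref{sec:typical} shows that they form a meager set. Section \ref{sec:outlook} lists some remaining questions.

\section{Countable fibers and local times}
\label{sec:fibers}

Intervals are compact and non-degenerate unless written otherwise. We write $|J|$ for the length of an interval and $\lambda$ for Lebesgue measure. A function satisfies $(T_1)$ if almost all of its fibers are finite, and $(T_2)$ if almost all of them are countable.

Let $G$ be continuous on a Borel set $E\subseteq\uint$. The \emph{occupation measure} of $G$ on $E$ is $Y\mapsto\lambda(E\cap G^{-1}(Y))$. Its density, if there is one, is the \emph{local time} of $G$ on $E$.

\begin{definition}
We call $G$ \emph{diffuse on $E$} if there are partitions $\mathcal{P}_1,\mathcal{P}_2,\ldots$ of $\uint$, each into finitely many intervals, such that $G$ has a local time $L_J\in L^2(\R)$ on $E\cap J$ for every $J\in\mathcal{P}_n$, and
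\[
\lim_{n\to\infty}\sum_{J\in\mathcal{P}_n}\|L_J\|_2^2=0 .
\]
We call $F\in C\uint$ \emph{robustly diffuse} if $F-\ell$ is diffuse on $\uint$ for every Lipschitz function $\ell$.
\end{definition}

Local times decrease when $E$ shrinks. Hence a function that is diffuse on $E$ is diffuse on every Borel subset of $E$. The aim of this section is the following.

\begin{theorem}
\label{theo:obstruction}
Let $F$ be robustly diffuse, and let $f$ be an N-function on an interval $I\subseteq\uint$. Then $F-f$ fails $(T_2)$ on $I$. In particular, $F-f$ is not an N-function on $I$.
\end{theorem}

\begin{fact}[Banach \cite{banach}; see {\cite[Chapter IX, Theorem 7.3]{saks}}]
\label{fact:banach}
Every N-function satisfies $(T_2)$.
\end{fact}

A proof of Fact \ref{fact:banach} by higher randomness is given by Pauly, Westrick and Yu \cite{pwy}. The next lemma is a form of another theorem of Banach, that an N-function is differentiable on a set of positive measure. We include the short proof.

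\begin{lemma}
\label{lemma:lipschitz}
If $f$ is an N-function on an interval $I$, then $f$ is Lipschitz on some compact $E\subseteq I$ with $\lambda(E)>0$.
\end{lemma}
\begin{proof}
We may assume that $f$ is not constant. Remove from the interval $f(I)$ the values at the endpoints of $I$, the local extreme values, and the values with an uncountable fiber. There are only countably many local extreme values. So by Fact \ref{fact:banach} we have removed a null set.

For each remaining value $y$, the fiber $f^{-1}(y)$ is countable, compact and non-empty. It therefore has an isolated point $t$. Since $y$ is not a local extreme value, $f-y$ changes sign at $t$. Thus $t$ belongs to one of the countably many sets
\[
X_n^{\pm}=\{t\in I \mid \pm(f(s)-f(t))(s-t)>0 \text{ for all } s\in I \text{ with } 0<|s-t|<1/n\}.
\]
Hence there is a subset $X$ of some $X_n^{\pm}$, of diameter less than $1/n$, such that $f(X)$ is not null. By (N), the set $X$ is not null. The function $f$ is monotone on $X$, and so also on its closure $K$.

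Extend $f|_K$ to a bounded continuous monotone function $m$ on $\R$. Since $m$ is differentiable almost everywhere, almost every point of $K$ lies in one of the compact sets
\[
K_p=\{t\in K\mid |m(s)-m(t)|\leq p|s-t| \text{ for all } s\in\R\},\qquad p\in\mathbb{N}.
\]
Take for $E$ a set $K_p$ of positive measure.
\end{proof}

\begin{lemma}
\label{lemma:uncountable}
If $G$ is diffuse on $E$ and $\lambda(E)>0$, then the set of $y$ for which $E\cap G^{-1}(y)$ is uncountable is not null.
\end{lemma}
\begin{proof}
Suppose that this set is contained in a Borel null set $Z$. The occupation measure of $G$ on $E$ is absolutely continuous, so $E'=E\setminus G^{-1}(Z)$ has positive measure. On $E'$ the function $G$ is countable-to-one. By the Luzin--Novikov theorem \cite[18.10]{kechris}, $E'$ is a countable union of Borel sets on which $G$ is injective. Let $A$ be one of them with $\lambda(A)>0$, and let $u$ be the local time of $G$ on $A$.

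For $J\in\mathcal{P}_n$, let $A_J$ be the intersection of $A$ with the interior of $J$, and let $u_J$ be the local time on $A_J$. Then $0\leq u_J\leq L_J$ and $u=\sum_J u_J$. The sets $G(A_J)$ are pairwise disjoint and Borel \cite[15.1]{kechris}, and $u_J$ vanishes almost everywhere outside $G(A_J)$. Therefore
\[
\|u\|_2^2=\sum_{J\in\mathcal{P}_n}\|u_J\|_2^2\leq\sum_{J\in\mathcal{P}_n}\|L_J\|_2^2 .
\]
Letting $n\to\infty$ gives $u=0$. This contradicts $\int u=\lambda(A)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:obstruction}]
Take $E$ from Lemma \ref{lemma:lipschitz}, and extend $f|_E$ to a Lipschitz function $\ell$ on $\uint$. On $E$ we have $F-f=F-\ell$, so $F-f$ is diffuse on $E$. By Lemma \ref{lemma:uncountable} it fails $(T_2)$. By Fact \ref{fact:banach} it fails (N).
\end{proof}

\section{Luzin's (N) and sums of two functions}
\label{sec:main}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon\uint\to[0,\infty)$ with $\omega(0)=0$. If $\omega(t)/t$ is bounded, then every function with modulus $\omega$ is Lipschitz, and so is itself an N-function. Every other modulus admits a counterexample.

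\begin{theorem}
\label{theo:main}
Let $\omega$ be a modulus with $\omega(t)/t\to\infty$ as $t\to0$. There is a function $F\colon\uint\to\R$ with $|F(s)-F(t)|\leq\omega(|s-t|)$ such that the following hold on every interval $I\subseteq\uint$.
\begin{enumerate}
\item If $f$ is an N-function on $I$, then $F-f$ fails $(T_2)$ on $I$.
\item If $f$ and $g$ are N-functions on $I$ and $\Phi\in C^2(\R^2)$, then $F|_I\neq\Phi(f,g)$.
\end{enumerate}
In particular, $F$ is neither the sum nor the product of two N-functions.
\end{theorem}

Together with Fact \ref{fact:bary}, this gives:

\begin{corollary}
The least $n$ such that every continuous function on $\uint$ is a sum of $n$ N-functions is $3$.
\end{corollary}

The continuity of the summands matters. Separating the binary digits of $F(t)$ in even and in odd positions writes any continuous $F$ as a sum of two Borel functions with null range.

\subsection{High-level proof sketch}

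We add up zigzags whose slopes $s_1,s_2,\ldots$ grow rapidly. On one linear piece of the $k$-th zigzag, the earlier zigzags and a Lipschitz perturbation are negligible. So the local time of the $k$-th partial sum on this piece is about $1/s_k$.

Each later zigzag acts on the occupation measure almost like a convolution with a uniform distribution. A convolution does not increase the supremum of a density, and the errors are summable. The local time of the whole series on the piece is therefore $O(1/s_k)$. This tends to zero, which makes the series robustly diffuse.

\subsection{A uniform bound on local times}

Let $\Lambda(t)=\operatorname{dist}(t,\mathbb{Z})$ and $s_k=2^{k^2}$ for $k\geq1$. Let $n_1<n_2<\cdots$ be powers of two such that the numbers $a_k=s_k/n_k$ are summable. We consider
\begin{equation}
\label{eq:series}
F(t)=\sum_{k\geq1}a_k\Lambda(n_kt).
\end{equation}
The choice $n_k=4^{k^2}$ gives $F_*$.

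Put $r_k=1/(2n_k)$. The intervals $[ir_k,(i+1)r_k]\subseteq\uint$ are the \emph{intervals of level $k$}. Each level refines the previous one. On an interval of level $k$, the $k$-th term of \eqref{eq:series} is linear with slope $\pm s_k$, and its range is $[0,s_kr_k]$.

\begin{proposition}
\label{prop:bound}
For every $M$ there is $k_0$ with the following property. If $\ell$ is $M$-Lipschitz, $J$ is an interval of level $k\geq k_0$, and $Y\subseteq\R$ is an interval, then
\[
\lambda(\{t\in J\mid F(t)-\ell(t)\in Y\})\leq\frac{3|Y|}{s_k}.
\]
\end{proposition}
\begin{proof}
Let $\delta_j=(M+s_1+\dots+s_{j-1})/s_j$. These numbers are summable, so we can choose $k_0$ with $\sum_{j\geq k_0}\delta_j\leq1/4$.

Let $G_j$ be the $j$-th partial sum of \eqref{eq:series} minus $\ell$, with $G_0=-\ell$. Then $G_{j-1}$ is $\delta_js_j$-Lipschitz. Hence, for $s,t$ in the same interval of level $j\geq k_0$,
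\begin{equation}
\label{eq:expand}
|G_j(s)-G_j(t)|\geq(1-\delta_j)s_j|s-t| .
\end{equation}
For $j\geq k$, let $D_j$ be the least constant such that $\lambda(J\cap G_j^{-1}(Y))\leq D_j|Y|$ for all intervals $Y$. By \eqref{eq:expand}, we have $D_k\leq1/((1-\delta_k)s_k)$.

Now let $j>k$. Let $N(y)$ be the number of intervals $J'\subseteq J$ of level $j$ with $y\in G_j(J')$. On such an interval, $G_{j-1}$ takes some value in $[y-s_jr_j,y]$, and it oscillates by at most $\delta_js_jr_j$. So $G_{j-1}$ maps all of these intervals $J'$ into a single interval of length $(1+2\delta_j)s_jr_j$. It follows that
\[
N(y)\,r_j\leq D_{j-1}(1+2\delta_j)s_jr_j .
\]
Applying \eqref{eq:expand} on each interval of level $j$ gives
\[
\lambda(J\cap G_j^{-1}(Y))\leq\frac{1}{(1-\delta_j)s_j}\int_YN(y)\,dy\leq\frac{1+2\delta_j}{1-\delta_j}\,D_{j-1}|Y| .
\]
For $0\leq\delta\leq1/4$ we have $(1+2\delta)/(1-\delta)\leq e^{4\delta}$. Therefore $D_j\leq e/s_k$ for all $j\geq k$. Since $G_j\to F-\ell$ uniformly, the same bound holds for $F-\ell$.
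\end{proof}

\begin{corollary}
\label{cor:diffuse}
Every function of the form \eqref{eq:series} is robustly diffuse.
\end{corollary}
\begin{proof}
Let $\ell$ be Lipschitz and let $k$ be large. On each interval $J$ of level $k$, the function $F-\ell$ has a local time with $\|L_J\|_\infty\leq3/s_k$ and $\|L_J\|_1=|J|$. Thus $\sum_J\|L_J\|_2^2\leq3/s_k$, which tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}
\textbf{Construction:} Since $\omega(t)/t\to\infty$, we can choose each $n_k$ so large that $a_k\leq2^{-k}\omega(1/n_k)$. Define $F$ by \eqref{eq:series}.

Between two points at distance $u$, the $k$-th term changes by at most $\min(s_ku,a_k)$. If $u\geq1/n_k$, then $a_k\leq2^{-k}\omega(u)$. If $u<1/n_k$, then concavity gives $s_ku\leq2^{-k}n_k\omega(1/n_k)u\leq2^{-k}\omega(u)$. Summing over $k$ shows that $F$ has modulus $\omega$.

\textbf{Property 1:} This follows from Corollary \ref{cor:diffuse} and Theorem \ref{theo:obstruction}.

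\textbf{Property 2:} Suppose that $F=\Phi(f,g)$ on $I$. By Proposition \ref{prop:bound}, $F$ is not constant on $I$. The critical values of a $C^2$ function on $\R^2$ form a null set \cite{morse}. So there is $t_0\in I$ such that $\nabla\Phi\neq0$ at $(f(t_0),g(t_0))$. Exchanging $f$ and $g$ if necessary, we may assume that $\partial_2\Phi\neq0$ there.

Apply the inverse function theorem to $(u,v)\mapsto(u,\Phi(u,v))$. We obtain a rectangle $R$ around $(f(t_0),F(t_0))$, a $C^1$ function $\Psi$ on $R$, a constant $K$, and an interval $I'\subseteq I$ such that:
\begin{itemize}
\item $(f(t),F(t))\in R$ and $g(t)=\Psi(f(t),F(t))$ for all $t\in I'$;
\item $|\partial_1\Psi|\leq K$ and $|\partial_2\Psi|\geq1/K$ on $R$.
\end{itemize}
By Lemma \ref{lemma:lipschitz}, there are $p$ and a compact $E\subseteq I'$ of positive measure on which $f$ is $p$-Lipschitz. Put $M=K^2p$, and take $k_0$ for this $M$ from Proposition \ref{prop:bound}.

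Let $Y$ be an interval such that $A=E\cap g^{-1}(Y)$ is non-empty. For $t,t'\in A$ we have
\[
\frac{|F(t)-F(t')|}{K}\leq|\Psi(f(t),F(t))-\Psi(f(t),F(t'))|\leq|Y|+Kp|t-t'| .
\]
Hence the $M$-Lipschitz function $\ell(t)=\inf_{t'\in A}\bigl(F(t')+M|t-t'|\bigr)$ satisfies $0\leq F-\ell\leq K|Y|$ on $A$. Proposition \ref{prop:bound} now gives $\lambda(A\cap J)\leq3K|Y|/s_k$ for every interval $J$ of level $k\geq k_0$.

The number $k_0$ does not depend on $Y$. So $g$ has a local time bounded by $3K/s_k$ on each such $E\cap J$. As in Corollary \ref{cor:diffuse}, it follows that $g$ is diffuse on $E$. By Lemma \ref{lemma:uncountable}, this contradicts Fact \ref{fact:banach}.
\end{proof}

\subsection{A note on computable functions}

The function $F_*$ is computable. For computable functions, (N) has a pointwise description.

\begin{fact}[Pauly, Westrick and Yu \cite{pwy}]
A computable $h\colon\R\to\R$ has (N) if and only if every $t$ for which $h(t)$ is $\Pi^1_1$-random is itself $\Pi^1_1$-random.
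\end{fact}

\begin{corollary}
If $F_*=f+g$ with $f$ and $g$ computable, then there is $t\in\uint$ such that $t$ is not $\Pi^1_1$-random but $f(t)$ or $g(t)$ is.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:diffuse} and Theorem \ref{theo:obstruction}, one of the summands fails (N). Extend it to $\R$ by its values at $0$ and $1$. These values are computable and hence not random, so the point $t$ supplied by the preceding fact lies in $\uint$.
\end{proof}

\section{Separating N-functions from superpositions}
\label{sec:separating}

We show that passing from superpositions to N-functions does enlarge the class of sums.

\begin{theorem}
\label{theo:separating}
There is a sum of two N-functions which is not a sum of two superpositions.
\end{theorem}

Bary proved that a continuous function is a sum of two superpositions if it is differentiable on a set that has positive measure in every interval \cite[Chapter IX, \S 8]{saks}. The following proposition is modelled on her result. For N-functions a weaker hypothesis suffices.

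\begin{proposition}
\label{prop:sufficient}
Let $F\in C\uint$. Suppose that every interval contains a compact set of positive measure on which $F$ is Lipschitz. Then $F$ is the sum of two N-functions.
\end{proposition}
\begin{proof}
\textbf{One step:} Let $u$ be continuous on an interval $J\subseteq\uint$, and let $\tau>0$. Cut $J$ into finitely many pieces on which $u$ oscillates by at most $\tau$. In each piece $[a,b]$ choose a compact set $K'$ of positive measure on which $F$ is Lipschitz, and put
\[
\varphi(t)=u(a)+(u(b)-u(a))\,\frac{\lambda(K'\cap[a,t])}{\lambda(K')}\qquad(t\in[a,b]).
\]
Let $K_J$ consist of the sets $K'$ and the endpoints of the pieces. Then $|\varphi-u|\leq\tau$, and $\varphi=u$ at the endpoints of $J$. The function $\varphi$ is constant on each component of $J\setminus K_J$. Moreover, $K_J$ is a finite union of sets on which both $\varphi$ and $F-\varphi$ are Lipschitz.

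\textbf{Construction:} We build compact sets $K_0\subseteq K_1\subseteq\cdots$ and continuous functions with $f_n+g_n=F$. We start with $K_0=\{0,1\}$, $f_0=0$ and $g_0=F$.

A \emph{gap} of $K_n$ is the closure of a component of $\uint\setminus K_n$. Once $K_n$ is defined, we assign numbers $\sigma_J>0$ to its gaps, with $\sum_J\sigma_J\leq2^{-n}$. For $n>0$ we also require that $\sigma_J$ is at most half the number assigned to the gap of $K_{n-1}$ containing $J$.

At stage $n\geq1$, apply the step above on each gap $J$ of $K_{n-1}$, with $\tau=\sigma_J/2$. If $n$ is odd, use $u=f_{n-1}$ and set $(f_n,g_n)=(\varphi,F-\varphi)$ on $J$. If $n$ is even, use $u=g_{n-1}$ and set $(f_n,g_n)=(F-\varphi,\varphi)$ on $J$. Leave both functions unchanged on $K_{n-1}$, and let $K_n=K_{n-1}\cup\bigcup_JK_J$. This set is compact. The new functions are continuous because the numbers $\sigma_J$ are summable.

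\textbf{Verification:} The sequences converge uniformly to continuous functions $f,g$ with $f+g=F$. On each gap $J$ of $K_n$ we have $|f-f_n|\leq\sigma_J$ and $|g-g_n|\leq\sigma_J$.

The set $K=\bigcup_nK_n$ is a countable union of sets on which $f$ and $g$ are Lipschitz. So both functions map null subsets of $K$ to null sets. For odd $n$, the function $f_n$ is constant on each gap of $K_n$. Hence $f(\uint\setminus K)$ is covered by intervals of total length at most $2^{1-n}$, and so it is null. The even stages show the same for $g$.
\end{proof}

\begin{example}
\label{ex:spikes}
Let $c$ be the Cantor function, extended by the value $1$ to $[1,\infty)$. Put
\[
w_k(t)=2^{-k}\bigl(1-c(2^{k+1}\Lambda(4^kt))\bigr),\qquad H=\sum_{k\geq1}w_k .
\]
Then $H$ is continuous on $\uint$. There is a null set $Z$ such that, at every $t\notin Z$, the value $H(t)$ is rational and $H$ has no finite derivative.
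\end{example}
\begin{proof}
We have $0\leq w_k\leq2^{-k}$, and $w_k$ vanishes outside a set of measure $2^{-k}$. Outside a closed null set, $w_k$ is locally constant with rational values. So for almost every $t$ there is $m$ such that $w_k(t)=0$ for all $k>m$, while $w_1,\dots,w_m$ are constant and rational near $t$. In particular, $H(t)$ is rational.

Choose $t_k\in4^{-k}\mathbb{Z}\cap\uint$ with $|t_k-t|\leq4^{-k}$. Then $w_k(t_k)=2^{-k}$. For large $k$ it follows that $H(t_k)\geq H(t)+2^{-k}$, so the difference quotients at $t$ are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:separating}]
In every interval, the function $H$ of Example \ref{ex:spikes} is constant on some compact set of positive measure. By Proposition \ref{prop:sufficient}, it is the sum of two N-functions.

Next, a superposition $A\circ\alpha$ maps the set of points where it has no finite derivative to a null set. Indeed, at such a point $t$ either $\alpha$ is not differentiable at $t$, or $A$ is not differentiable at $\alpha(t)$. Both exceptional sets are null, and $\alpha$ and $A$ have (N).

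Suppose that $H=f+g$ with superpositions $f$ and $g$. We may assume that $f$ is not constant. Let $D$ be the set of points outside $Z$ at which $f$ has a finite derivative. By the previous paragraph and (N), the set $f(D)$ is not null. So for some rational $q$, the set $E=\{t\in D\mid H(t)=q\}$ has a non-null image under $f$. Then $g(E)=q-f(E)$ is not null either. But $g=H-f$ has no finite derivative at any point of $E$, a contradiction.
\end{proof}

\section{Brownian motion and prevalence}
\label{sec:random}

\subsection{Brownian paths}

\begin{theorem}
\label{theo:brownian}
Almost every Brownian path on $\uint$ is robustly diffuse, and hence is not the sum of two N-functions on any interval.
\end{theorem}

The exceptional event must not depend on the Lipschitz perturbation, because a summand may depend on the whole path. Bass and Burdzy \cite{bass} bound Brownian local times uniformly over H\"older curves of order greater than $1/2$, and the first assertion of Theorem \ref{theo:brownian} is close to their results. We give a direct proof of the $L^2$ estimate that we need.

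Let $B$ be a standard Brownian motion, and fix $M\in\mathbb{N}$. Fix a smooth $\psi\geq0$ supported in $[-1,1]$ with integral $1$. Put $\psi_\eps(x)=\eps^{-1}\psi(x/\eps)$ and $\eta_\eps=\psi_\eps-\psi_{2\eps}$. Then $\eta_\eps$ has integral $0$ and is supported in $[-2\eps,2\eps]$. Constants $C$ below depend only on $M$ and $\psi$. We write
\[
T_J^Gu(x)=\int_Ju(x-G(t))\,dt
\]
for the convolution of $u$ with the occupation measure of $G$ on $J$.

\begin{lemma}
\label{lemma:window}
Let $|J|\leq\eps$. There is a random variable $Y_{J,\eps}$, determined by the increments of $B$ within $J$, such that $\E Y_{J,\eps}^2\leq C|J|\eps$ and $\|T_J^{B-\ell}\eta_\eps\|_2\leq Y_{J,\eps}$ for all $M$-Lipschitz $\ell$.
\end{lemma}
\begin{proof}
Write $J=[a,b]$. We have
\[
\eta_\eps(x-B_t+\ell(t))=\eta_\eps(x-B_t+\ell(a))+\int_a^t\eta_\eps'(x-B_t+\ell(s))\,\ell'(s)\,ds .
\]
Integrating over $t\in J$ and exchanging the integrals gives
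\[
T_J^{B-\ell}\eta_\eps(x)=T_J^B\eta_\eps(x+\ell(a))+\int_a^b\ell'(s)\,T^B_{[s,b]}\eta'_\eps(x+\ell(s))\,ds .
\]
The $L^2$ norm is translation invariant, so we can take
\[
Y_{J,\eps}=\|T_J^B\eta_\eps\|_2+M\int_a^b\|T^B_{[s,b]}\eta'_\eps\|_2\,ds .
\]
For the same reason, this depends only on the increments within $J$.

For any interval $J'$ we have
\[
\E\Bigl|\int_{J'}e^{-i\xi B_t}\,dt\Bigr|^2=\int_{J'}\int_{J'}e^{-\xi^2|t-s|/2}\,ds\,dt\leq\frac{4|J'|}{\xi^2}.
\]
Now $\widehat{\eta_\eps}(\xi)=\widehat{\eta_1}(\eps\xi)$ and $\widehat{\eta_1}(0)=0$. So Plancherel's theorem gives
\[
\E\|T_{J'}^B\eta_\eps\|_2^2\leq C|J'|\eps,\qquad \E\|T_{J'}^B\eta'_\eps\|_2^2\leq C|J'|/\eps .
\]
By Minkowski's inequality, $(\E Y_{J,\eps}^2)^{1/2}\leq C\sqrt{|J|\eps}\,(1+M|J|/\eps)$.
\end{proof}

\begin{lemma}
\label{lemma:block}
Let $I$ be a dyadic interval of length $r$, and let $\eps<r$ be a power of two. There is a random variable $X_{I,\eps}$ such that $\|T_I^{B-\ell}\eta_\eps\|_2\leq X_{I,\eps}$ for all $M$-Lipschitz $\ell$, and
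\[
(\E X_{I,\eps}^2)^{1/2}\leq Cr\bigl((\eps/r)^{1/4}+\eps^{1/8}\bigr).
\]
\end{lemma}
\begin{proof}
Let $m$ be the largest power of two with $m\leq\min(r/\eps,\eps^{-1/2})$. Cut $I$ into \emph{blocks} of length $m\eps$, and cut each block into $m$ \emph{windows} of length $\eps$. For a window $W$, write $Y_W=Y_{W,\eps}$.

Call two windows $W,W'$ of one block \emph{close} if $|B_t-B_{t'}|\leq(M+4)\sqrt{\eps}$ for some $t\in W$ and $t'\in W'$. An $M$-Lipschitz $\ell$ oscillates by at most $M\sqrt\eps$ on a block. So if $W$ and $W'$ are not close, then $T_W^{B-\ell}\eta_\eps$ and $T_{W'}^{B-\ell}\eta_\eps$ have disjoint supports. For each block $Q$ this gives
\[
\|T_Q^{B-\ell}\eta_\eps\|_2^2\leq Z_Q:=\sum_{W,W'\subseteq Q\text{ close}}Y_WY_{W'} ,
\]
where the sum includes the pairs with $W=W'$.

For every pair, $\E[Y_WY_{W'}]\leq C\eps^2$ by Lemma \ref{lemma:window}. Suppose that exactly $k\geq1$ windows lie between $W$ and $W'$, and let $\Delta$ be the increment of $B$ across them. If $W$ and $W'$ are close, then
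\[
|\Delta|\leq R:=\operatorname{osc}_WB+\operatorname{osc}_{W'}B+(M+4)\sqrt\eps .
\]
The variable $\Delta$ is Gaussian with variance $k\eps$, and it is independent of $(Y_W,Y_{W'},R)$. The increments within $W$ and within $W'$ are independent as well, and $\E(\operatorname{osc}_WB)^2\leq C\eps$. Using Cauchy--Schwarz within each window, we obtain
\[
\E\bigl[Y_WY_{W'}\mathbf{1}_{\text{close}}\bigr]\leq\frac{\E[Y_WY_{W'}R]}{\sqrt{k\eps}}\leq\frac{C\eps^2}{\sqrt k}.
\]
Summing over all pairs gives $\E Z_Q\leq C\eps^2m^{3/2}$.

Put $X_{I,\eps}=\sum_Q\sqrt{Z_Q}$. There are $r/(m\eps)$ blocks, so $(\E X_{I,\eps}^2)^{1/2}\leq Crm^{-1/4}$. The claim follows from the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:brownian}]
Let $I$ be a dyadic interval of length $r$, and let $\eps_0$ be the power of two in $[\sqrt r,2\sqrt r)$. Put
\[
X_I=r\|\psi_{\eps_0}\|_2+\sum_{r\leq\eps<\eps_0}Y_{I,\eps}+\sum_{\eps<r}X_{I,\eps},
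\]
where $\eps$ ranges over powers of two. The first term is at most $Cr^{3/4}$. By Lemmas \ref{lemma:window} and \ref{lemma:block}, the root mean squares of the two sums are at most $Cr^{3/4}$ and $Cr$, respectively. So $\E X_I^2\leq Cr^{3/2}$. Hence, almost surely,
\begin{equation}
\label{eq:sum}
\sum_{n\geq0}\ \sum_{|I|=2^{-n}}X_I^2<\infty .
\end{equation}

Fix a path satisfying \eqref{eq:sum} and any $M$-Lipschitz $\ell$. For each power of two $\eps<\eps_0$ we have $\psi_\eps=\psi_{\eps_0}+\sum_{\eps\leq\eps'<\eps_0}\eta_{\eps'}$. Thus $\|T_I^{B-\ell}\psi_\eps\|_2\leq X_I$. As $\eps\to0$, these functions converge weakly to the occupation measure of $B-\ell$ on $I$. That measure therefore has a density with $\|L_I\|_2\leq X_I$. By \eqref{eq:sum}, $B-\ell$ is diffuse on $\uint$.

It remains to intersect these events over $M\in\mathbb{N}$ and apply Theorem \ref{theo:obstruction}.
\end{proof}

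\subsection{Prevalent functions}

A subset of $C\uint$ is \emph{shy} (or Haar null) if it lies in a Borel set all of whose translates are null for some fixed Borel probability measure. The complement of a shy set is \emph{prevalent}.

Following \cite{catelliergubinelli}, a function $w$ is \emph{$\rho$-irregular} if there are $\gamma\in(1/2,1]$ and $C$ such that
\[
\Bigl|\int_Je^{i\xi w(t)}\,dt\Bigr|\leq C|\xi|^{-\rho}|J|^\gamma
\]
for all $\xi\neq0$ and all intervals $J\subseteq\uint$.

\begin{fact}[Galeati and Gubinelli \cite{galeati}]
For every $\rho>0$, the $\rho$-irregular functions are prevalent in $C\uint$.
\end{fact}

\begin{corollary}
\label{cor:shy}
The sums of two N-functions form a shy subset of $C\uint$.
\end{corollary}
\begin{proof}
By Theorem \ref{theo:obstruction}, it suffices to show that a $2$-irregular function $w$ is robustly diffuse. This is a simple case of the perturbation estimates in \cite{catelliergubinelli}.

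Let $\ell$ be $M$-Lipschitz and $J=[a,b]$. Integrate $e^{-i\xi\ell(t)}$ by parts against $t\mapsto\int_a^te^{i\xi w(s)}\,ds$. This gives
\[
\Bigl|\int_Je^{i\xi(w(t)-\ell(t))}\,dt\Bigr|\leq C|\xi|^{-2}|J|^\gamma(1+M|\xi|).
\]
For $|\xi|\leq1$ we use the trivial bound $|J|$ instead. By Plancherel's theorem, $w-\ell$ has a local time on $J$ with $\|L_J\|_2^2\leq C'|J|^{2\gamma}$, where $C'$ does not depend on $J$. Since $2\gamma>1$, the dyadic partitions witness that $w-\ell$ is diffuse.
\end{proof}

\section{The typical continuous function}
\label{sec:typical}

Baire category gives the opposite answer. In this section $\|\cdot\|$ is the supremum norm.

\begin{theorem}
\label{theo:typical}
Comeager many $F\in C\uint$ are sums of two N-functions satisfying $(T_1)$.
\end{theorem}

The N-functions satisfying $(T_1)$ are exactly the superpositions \cite[Chapter IX, \S 8]{saks}. So by Corollary \ref{cor:shy}, both classes of sums in Theorem \ref{theo:separating} are comeager and shy.

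\begin{definition}
A \emph{staircase} is a pair $(f,g)$ of continuous piecewise linear functions such that $\uint$ can be cut into finitely many intervals, on each of which $f$ or $g$ is constant.
\end{definition}

\begin{lemma}
\label{lemma:staircase}
For every staircase $(f,g)$ and every $\eps>0$ there is $\delta>0$ with the following property. Whenever $G\in C\uint$ satisfies $\|G-f-g\|<\delta$ and $\theta>0$, there are a staircase $(f^*,g^*)$ and a compact $S\subseteq\R$ such that:
\begin{enumerate}
\item $\|f^*+g^*-G\|<\theta$;
\item $\|f^*-f\|\leq\eps$ and $\|g^*-g\|\leq\eps$;
\item $\lambda(S)<\eps$, and $f^*(t)\in S$ whenever $f^*(t)\neq f(t)$, and likewise for $g^*$ and $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a partition as in the definition. Say that a piece has \emph{type $f$} if $f$ is constant on it, and \emph{type $g$} otherwise. Let $V$ consist of the values of $f$ on the pieces of type $f$ and the values of $g$ on the pieces of type $g$. Let $v\geq1$ be the number of elements of $V$, and let $K$ be a Lipschitz constant for $f$ and $g$. We put $\delta=\eps/(16v)$.

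Given $G$ and $\theta$, let $D=G-f-g$. Refine the partition to $0=u_0<\dots<u_N=1$ so that $D$ oscillates by less than $\theta/4$ on each piece. The new pieces inherit their types. For $0<i<N$ let $\Gamma_i=[u_i-\gamma,u_i+\gamma]$. We choose $\gamma>0$ so small that:
\begin{itemize}
\item the $\Gamma_i$ are disjoint subsets of $(0,1)$;
\item $2K\gamma\leq\delta$ and $4K\gamma N<\eps/2$;
\item $G$ oscillates by less than $\theta/4$ on each $\Gamma_i$.
\end{itemize}

The \emph{core} of $[u_{i-1},u_i]$ is what remains after removing the interiors of the sets $\Gamma_j$. On this core we put
\[
(f^*,g^*)=\begin{cases}(f+D(u_i),\,g)&\text{if the piece has type }f,\\ (f,\,g+D(u_i))&\text{if the piece has type }g.\end{cases}
\]
This prescribes $(f^*,g^*)$ at both ends of each $\Gamma_i$. On $\Gamma_i$ we join these two points of $\R^2$ by a piecewise linear path. The path is monotone in each coordinate, changes one coordinate at a time, and stays within $\ell^1$-distance $\theta/4$ of the segment between the two points. The result is a staircase.

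We have $|f^*+g^*-G|<\theta/4$ on the cores, and $|f^*+g^*-G|<3\theta/4$ on each $\Gamma_i$. This gives (1).

On the cores, $|f^*-f|\leq\delta$. On $\Gamma_i$, the function $f^*$ lies between its two end values. Each of these is within $\delta+2K\gamma\leq2\delta$ of every value of $f$ on $\Gamma_i$. The same holds for $g^*$, which gives (2).

For (3), put
\[
S=(V+[-2\delta,2\delta])\cup\bigcup_i\bigl(f(\Gamma_i)\cup g(\Gamma_i)\bigr).
\]
Then $\lambda(S)\leq4\delta v+4K\gamma N<\eps$. Suppose that $f^*(t)\neq f(t)$. There are three cases.
\begin{itemize}
\item The point $t$ lies in a core. This core has type $f$, so $f^*(t)$ is within $\delta$ of $V$.
\item We have $t\in\Gamma_i$, and a piece of type $f$ has $u_i$ as an endpoint. Then $f(u_i)\in V$, and $f^*(t)$ is within $2\delta$ of $f(u_i)$.
\item We have $t\in\Gamma_i$, and both adjacent pieces have type $g$. Then $f^*=f$ at the ends of $\Gamma_i$, so $f^*(t)\in f(\Gamma_i)$.
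\end{itemize}
In each case $f^*(t)\in S$. The argument for $g^*$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:typical}]
We use the Banach--Mazur game \cite[8.33]{kechris}. The players alternately choose non-empty open sets $U_0\supseteq V_0\supseteq U_1\supseteq\cdots$ in $C\uint$. It suffices to give a strategy for the second player which ensures that every $F\in\bigcap_kV_k$ has the required form.

\textbf{Strategy:} Given $U_0$, choose a piecewise linear $f_0\in U_0$, and put $g_0=0$ and $\eps_0=1$. At round $k$ we have $\eps_k>0$ and a staircase $(f_k,g_k)$ with $f_k+g_k\in U_k$. Let $\delta_k$ be given by Lemma \ref{lemma:staircase}. We play an open ball $V_k\subseteq U_k$ around $f_k+g_k$ of radius at most $\min(\delta_k,2^{-k})$.

Given the answer $U_{k+1}$, apply the lemma to some $G\in U_{k+1}$, with $\theta$ so small that the new sum lies in $U_{k+1}$. This yields $(f_{k+1},g_{k+1})$ and a compact set $S_{k+1}$ with $\lambda(S_{k+1})<\eps_k$. Choose $\eps_{k+1}\leq\eps_k/2$ so small that the closed $2\eps_{k+1}$-neighborhood $S'_{k+1}$ of $S_{k+1}$ still has measure less than $\eps_k$.

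\textbf{Verification:} The functions $f_k$ and $g_k$ converge uniformly to functions $f$ and $g$, with $\|f-f_k\|\leq2\eps_k$ and $\|g-g_k\|\leq2\eps_k$. Any $F\in\bigcap_kV_k$ equals $f+g$. By the Borel--Cantelli lemma, the set $Z=\limsup_kS'_k$ is null.

Let $y\notin Z$, and choose $k$ such that $y\notin S'_j$ for all $j>k$. Suppose that $f(t)=y$. If $f_j(t)\neq f_{j-1}(t)$ for some $j>k$, then $f_j(t)\in S_j$ and hence $y\in S'_j$. This is excluded, so $f_k(t)=y$. We have shown that $f^{-1}(y)\subseteq f_k^{-1}(y)$.

It follows that $f(E)\subseteq Z\cup\bigcup_kf_k(E)$ for every set $E$, so $f$ has (N). Each $f_k$ has only finitely many infinite fibers, so $f$ also satisfies $(T_1)$. The same argument applies to $g$.
\end{proof}

\section{Outlook}
\label{sec:outlook}

\paragraph*{Characterizing the sums}
Theorem \ref{theo:obstruction} gives a necessary condition for being a sum of two N-functions, and Proposition \ref{prop:sufficient} gives a sufficient one. We do not have a characterization. The N-functions form a complete coanalytic subset of $C\uint$ \cite{holicky}, so the sums of two of them form a $\boldsymbol{\Sigma}^1_2$ set. We know no better bound.

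\begin{question}
Is the set of sums of two N-functions analytic, or even Borel?
\end{question}

\paragraph*{Less regular combinations}
In Theorem \ref{theo:main}, the second derivatives of $\Phi$ are used only to find a regular value. The proof therefore also covers every $C^1$ function $\Phi$ without critical points. We do not know whether some continuous function escapes all $C^1$ combinations of two N-functions.

\paragraph*{Classical examples}
The proof of Proposition \ref{prop:bound} needs the ratios $s_k/s_{k+1}$ to be summable. It does not apply to series with geometrically growing slopes, such as the Weierstrass functions. Whether those are robustly diffuse is not decided by our arguments.

\end{document}
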